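\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lsa}{\lessapprox}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Restriction of toral eigenfunctions]{Restriction of toral eigenfunctions to arbitrary smooth submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact smooth submanifold of codimension $m$ in a flat torus of any dimension. We prove that normalized eigenfunctions of frequency $\lambda$ have $L^2(\Sigma)$ norm $O(\lambda^{\frac{m-2}2+\frac1{m+1}+\eps})$ if $m\ge2$, and $O(\lambda^{\frac18+\eps})$ if $m=1$. No curvature or rationality is assumed. This improves the bounds of Burq-G\'erard-Tzvetkov and Hu by a power of $\lambda$ for every submanifold. It establishes the conjecture of Huang-Zhang up to a factor $\lambda^{\frac1{m+1}}$, whatever the ambient dimension. Both bounds follow from estimates for spectral clusters of polynomially small width, which are sharp up to $\lambda^\eps$.
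\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact Riemannian manifold of dimension $d\ge2$, and let $\Sigma\subset M$ be a compact smooth submanifold, possibly with boundary, of dimension $k\ge1$ and codimension $m=d-k\ge1$. Suppose that $-\Delta e_\lambda=\lambda^2e_\lambda$, $\lambda\ge2$ and $\|e_\lambda\|_{L^2(M)}=1$. By the work of Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu},
\begin{equation}\label{BGT}
\|e_\lambda\|_{L^2(\Sigma)}\ls
\begin{cases}
\lambda^{\frac14},& m=1,\\
\lambda^{\frac12}(\log\lambda)^{\frac12},& m=2,\\
\lambda^{\frac{m-1}2},& m\ge3.
\end{cases}
\end{equation}
These powers are attained on the round sphere. See Wang and Zhang \cite{WZ} for recent work on the logarithm. On the standard torus $\T^d=\R^d/(2\pi\Z)^d$, much smaller bounds are expected.

\begin{conjecture}[Bourgain-Rudnick \cite{BR}]\label{cBR}
If $\Sigma\subset\T^d$ is a real analytic hypersurface, then $\|e_\lambda\|_{L^2(\Sigma)}\ls1$.
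\end{conjecture}

\begin{conjecture}[Huang-Zhang \cite{HZ}]\label{cHZ}
If $\Sigma\subset\T^d$ is a smooth submanifold of codimension $m\ge2$, then $\|e_\lambda\|_{L^2(\Sigma)}\ls\lambda^{\frac{m-2}2+\eps}$ for every $\eps>0$.
\end{conjecture}

Bourgain and Rudnick proved Conjecture \ref{cBR} for hypersurfaces with nonzero curvature when $d=2,3$. They also conjectured a lower bound, which we do not consider. Demeter \cite{Dem} recently treated the paraboloid in $\T^4$, and Hezari and Rivi\`ere \cite{HR} obtained results along density one subsequences. For more general measures, see Burq, Germain, Sorella and Zhu \cite{BGSZ}.

Huang and Zhang \cite{HZ} proved both conjectures for rational totally geodesic submanifolds. They also obtained the exponents $\frac1{12}$ and $\frac13$ for arbitrary planes and lines in $\T^3$. The closest earlier work is that of Zhang and Zhu \cite{ZZ}. They improved \eqref{BGT} for all totally geodesic submanifolds, and for several classes of curves in $\T^3$, by counting lattice points. They also proved Conjecture \ref{cHZ} when $m\ge\frac{d+3}2$, using the circle method. The error term in that method grows with $d$. For general submanifolds with $d\ge\max\{3,2m-1\}$, we are not aware of any earlier improvement of the powers in \eqref{BGT}.

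In this paper we obtain such an improvement for every smooth submanifold of every flat torus, with an exponent that depends only on the codimension. To state the results, let $\T=\R^d/\Lambda$ be a flat torus and let $\Lambda^*=\{\xi:\xi\cdot\ell\in2\pi\Z\text{ for all }\ell\in\Lambda\}$. For $0<\delta\le1$, let $V_{\lambda,\delta}$ be the space of functions
\[u(x)=\sum_{\xi\in\Lambda^*,\ ||\xi|-\lambda|\le\delta}c_\xi e^{i\xi\cdot x},\qquad\text{with norm}\quad\|u\|=\Big(\sum|c_\xi|^2\Big)^{\frac12}.\]
Every eigenfunction $e_\lambda$ belongs to $V_{\lambda,\delta}$.

\subsection{Higher codimensional cases}
\begin{theorem}\label{thm1}
Let $\Sigma\subset\T$ be a compact smooth submanifold of codimension $m\ge2$. Then for every $\eps>0$
\begin{equation}\label{main}
\|e_\lambda\|_{L^2(\Sigma)}\ls\lambda^{\frac{m-2}2+\frac1{m+1}+\eps}\|e_\lambda\|_{L^2(\T)}.
\end{equation}
\end{theorem}

The bound \eqref{BGT} exceeds the conjectured one by $\lambda^{1/2}$ in every codimension $m\ge2$. Theorem \ref{thm1} reduces this gap to $\lambda^{1/(m+1)}$. It is a consequence of the endpoint case of the following sharp estimate.

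\begin{theorem}\label{thm2}
Let $\Sigma$ be as in Theorem \ref{thm1} and let $\lambda^{-\frac{m-1}{m+1}}\le\delta\le1$. Then for every $\eps>0$
\begin{equation}\label{cluster}
\|u\|_{L^2(\Sigma)}\ls\lambda^{\frac{m-1}2+\eps}\delta^{\frac12}\|u\|,\qquad u\in V_{\lambda,\delta}.
\end{equation}
Moreover, for every such $\Sigma$, every large $\lambda$ and every $\delta$ in this range, there is a nonzero $u\in V_{\lambda,\delta}$ with
\begin{equation}\label{clustersharp}
\|u\|_{L^2(\Sigma)}\gs\lambda^{\frac{m-1}2}\delta^{\frac12}\|u\|.
\end{equation}
\end{theorem}

On $\T^d$, Conjecture \ref{cHZ} is the estimate \eqref{cluster} with $\delta\approx\lambda^{-1}$. For $L^p(\T)$ bounds on such narrow clusters, see Germain and Rydin Myerson \cite{GM}.

\subsection{Hypersurfaces}
\begin{theorem}\label{thm3}
Let $\Sigma\subset\T$ be a compact smooth hypersurface and let $\lambda^{-\frac12}\le\delta\le1$. Then for every $\eps>0$
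\begin{equation}\label{hyp}
\|u\|_{L^2(\Sigma)}\ls\lambda^\eps(\lambda\delta)^{\frac14}\|u\|,\qquad u\in V_{\lambda,\delta}.
\end{equation}
In particular $\|e_\lambda\|_{L^2(\Sigma)}\ls\lambda^{\frac18+\eps}\|e_\lambda\|_{L^2(\T)}$. The factor $(\lambda\delta)^{\frac14}$ is attained when $\Sigma=\{x_d=0\}\subset\T^d$ and $\lambda$ is an integer.
\end{theorem}

The table compares the exponents of $\lambda$ when $d\ge\max\{4,2m\}$. For $m\ge2$, our bounds improve those of \cite{ZZ} even for totally geodesic submanifolds.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
 & $m=1$ & $m=2$ & $m=3$ & $m\ge4$\\ \hline
\cite{BGT,Hu}, all $\Sigma$ & $1/4$ & $1/2$ & $1$ & $\frac m2-\frac12$\\
\cite{ZZ}, totally geodesic $\Sigma$ & $1/8$ & $3/8$ & $13/16$ & $\frac m2-\frac34+2^{-m-1}$\\
Theorems \ref{thm1} and \ref{thm3}, all $\Sigma$ & $1/8$ & $1/3$ & $3/4$ & $\frac m2-1+\frac1{m+1}$\\
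Conjectures \ref{cBR} and \ref{cHZ} & $0$ & $0$ & $1/2$ & $\frac m2-1$
\end{tabular}
\end{center}
We do not prove either conjecture. Our argument uses no arithmetic, and it does not reach windows as narrow as $\lambda^{-1}$.

\begin{remark}{\rm
Theorem \ref{thm1} does not follow from the size of the measure of $\Sigma$ alone. This is shown by the standard lattice example on $\T^d$, $d\ge5$. Let $u(x)=\sum_{|n|^2=N}e^{iqn\cdot x}$, where $\lambda=q\sqrt N$ and $q\approx\lambda^{k/d}$. Let $\mu$ be the uniform probability measure on the $c/\lambda$-neighborhood of $\frac{2\pi}q\Z^d$, with $c$ small. Then $\mu(B(x,r))\ls r^k$ for all $x$ and $r$, but $\int|u|^2d\mu\approx\lambda^{m-2m/d}\|u\|^2$. When $k\ge2$, this exceeds the square of the bound \eqref{main}.}
\end{remark}

The proof starts from Poisson summation, as in the classical lattice point estimate of Landau and Hlawka \cite{Hl}. To obtain an exponent that depends on $m$ rather than $d$, we estimate each term as an operator on $L^2(\Sigma)$, and we use orthogonality between lattice vectors that point in different directions.

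The main difficulty comes from frequencies that are nearly tangent to $\Sigma$, where these operators degenerate in an uncontrolled way. Following Tacy \cite{Tacy} and Demeter \cite{Dem}, we sort the frequencies by their angle $\theta$ with $\Sigma$. We then contract space by the factor $\theta$ in the direction of the frequency. This destroys all uniform smoothness of $\Sigma$. However, after a polynomial approximation in the manner of Yomdin \cite{Yo}, a theorem of Kurdyka and Parusi\'nski shows that the relevant part of $\Sigma$ becomes a bounded union of Lipschitz graphs. We prove that H\"ormander's $L^2$ estimate \cite{Ho} holds on such graphs, up to an arbitrarily small power.

Throughout, $\eps>0$ is small and fixed, and $\lambda$ is large. We write $A\ls B$ if $A\le CB$, where $C$ may depend on $\Lambda$, $\Sigma$ and $\eps$. We write $A\approx B$ if $A\ls B\ls A$, and $A\lsa B$ if $A\ls\lambda^{C_d\eps}B$. The symbols $C_d$ and $O_d$ indicate constants that depend only on $d$. A quantity is \textbf{negligible} if it is $O(\lambda^{-N})$ for every $N$ when the function being estimated has norm one. Functions on $\T$ are regarded as periodic functions on $\R^d$.

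\section{Estimates on Lipschitz graphs}
\subsection{An oscillatory integral estimate}
The iteration in the next proof is modeled on the butterfly algorithm of Cand\`es, Demanet and Ying \cite{CDY}. It is also related to the submultiplicativity of the fractal uncertainty principle, see Dyatlov and Jin \cite{DJ}.

\begin{lemma}\label{osc}
Given $A\ge1$ and $\eps>0$, there is $\kappa=\kappa(A,\eps,d)>0$ with the following property. Let $f,g$ be $\kappa$-Lipschitz maps from $[0,1]^k$ to Euclidean spaces of dimension at most $d$, and put $X(x)=(x,f(x))$, $Y(y)=(y,g(y))$. Let $\Psi(X,Y)$ be defined for $X$ in the convex hull of the graph of $f$, and for $Y$ in the complex polydiscs of radius $1$ centered on the graph of $g$. Suppose that $\Psi$ is smooth, holomorphic in $Y$, and real when $Y$ is real. Suppose also that the matrix $\partial_X\partial_Y\Psi$ has norm at most $A$, and that its upper left $k\times k$ block is within $\kappa$ of the identity. Then for $r\ge1$
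\begin{equation}\label{oscest}
\Big\|\int_{[0,1]^k}e^{\pm ir\Psi(X(x),Y(y))}F(x)\,dx\Big\|_{L^2_y([0,1]^k)}\le C_{A,\eps,d}\,r^{-\frac k2+\eps}\|F\|_2.
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may take the plus sign. Let $K\ge4+\sqrt k$ be a large integer and let $\kappa=1/K$. In this proof, constants depend on $A$ and $d$ but not on $K$. Put
\[b_j=K^{-j}/4,\qquad a_j=2\pi/(rb_j),\qquad 0\le j\le n,\]
where $n\ge0$ is the least integer with $a_n\ge1$. A pair of level $j$ consists of a cube $I$ of the grid of side $a_j$ and a cube $J$ of the grid of side $b_j$, both meeting $[0,1)^k$. The grids are anchored at the origin, so the lower corners $x_I,y_J$ lie in $[0,1)^k$. Write $X_I=X(x_I)$ and $Y_J=Y(y_J)$, and let $P_J$ be the complex polydisc of radius $4b_j$ about $Y_J$. Extend $F$ by zero and define
\[G_I(Y)=\int_Ie^{ir(\Psi(X(x),Y)-\Psi(X_I,Y))}F(x)\,dx,\qquad M(I,J)=\sup_{P_J}|G_I|.\]
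Let $S_j$ be the sum of $M(I,J)^2$ over the pairs of level $j$. At level $0$ the exponent in $G_I$ has bounded real part on $P_J$, since $ra_0b_0=2\pi$. So Cauchy-Schwarz gives $S_0\le Cr^{-k}\|F\|_2^2$. We claim that
\begin{equation}\label{step}
S_{j+1}\le CK^kS_j.
\end{equation}

Write $a=a_j$ and $b=b_j$. Fix a cube $I$ of side $Ka$ and a cube $J$ of side $b$. Their children $I'$ and $J'$ have sides $a$ and $b/K$, and
\[x_{I'}-x_I=ap,\qquad y_{J'}-y_J=bq/K,\qquad p,q\in\{0,\dots,K-1\}^k.\]
Let $c=4+\sqrt k$. Since $g$ is $K^{-1}$-Lipschitz, every $Y\in P_{J'}$ can be written as
\begin{equation}\label{vw}
Y=Y_J+(v,0)+w,\qquad v=bq/K,\quad|w|_\infty\le cb/K.
\end{equation}
Now let $(v,w)$ range over the larger complex polydisc $|v|_\infty\le2b$, $|w|_\infty\le2cb/K$. The corresponding point $Y$ stays in $P_J$. Put $E_{I'}(Y)=\Psi(X_{I'},Y)-\Psi(X_I,Y)$. Integrating $\partial_X\partial_Y\Psi$ along two segments gives
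\[E_{I'}(Y)-E_{I'}(Y_J)=ap\cdot v+O(\kappa Ka\cdot b)+O(Ka\cdot b/K)=ap\cdot v+O(1/r).\]
Since $G_I=\sum_{I'}e^{irE_{I'}}G_{I'}$ and $E_{I'}(Y_J)$ is real, it follows that
\[G_I(Y)=\sum_{I'}e^{ira\,p\cdot v}H_{I'}(v,w),\]
where $H_{I'}$ is holomorphic and bounded by $CM(I',J)$ on the larger polydisc.

Expand $H_{I'}$ in powers of $(v/2b,\,Kw/2cb)$. By Cauchy's estimates, the coefficients satisfy $|h_{I',\alpha}|\le CM(I',J)$. At the points \eqref{vw}, each of these variables has modulus at most $\frac12$, and $ra\,p\cdot v=2\pi p\cdot q/K$. Thus
\[M(I,J')\le\sum_\alpha2^{-|\alpha|}\Big|\sum_{I'}h_{I',\alpha}e^{2\pi ip\cdot q/K}\Big|.\]
Minkowski's inequality and Parseval's identity on $(\Z/K\Z)^k$ give
\[\sum_{J'}M(I,J')^2\le CK^k\sum_{I'}M(I',J)^2.\]
Summing over $I$ and $J$ proves \eqref{step}.

At level $n$ there is only one cube $I$, and $Y(y)\in P_J$ for $y\in J$. So the square of the left side of \eqref{oscest} is at most $b_n^kS_n\le C^{n+1}r^{-k}\|F\|_2^2$. Since $n\le1+\log r/\log K$, it remains to choose $K$ large in terms of $\eps$.
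\end{proof}

In all our applications $A\le C_d$. From now on we fix a corresponding $\kappa\le\frac1{10}$.

\subsection{Short time estimates}
Let $\Gamma\subset\R^d$ be a subset, of bounded diameter, of a $\kappa$-Lipschitz graph over a $k$-plane. Let $\sigma$ be its $k$-dimensional measure. For $F\in L^2(\Gamma)$ put $\hat F(\xi)=\int e^{-ix\cdot\xi}F\,d\sigma$. If $p$ is a Schwartz function with inverse Fourier transform $\check p$, then Poisson summation gives
\begin{equation}\label{poisson}
\sum_{\xi\in\Lambda^*}p(\xi)|\hat F(\xi)|^2=|\T|\sum_{\ell\in\Lambda}\iint\check p(x-\tilde x+\ell)F(\tilde x)\overline{F(x)}\,d\sigma(\tilde x)\,d\sigma(x).
\end{equation}
The term $\ell=0$ is a constant multiple of $\int p|\hat F|^2d\xi$.

\begin{lemma}\label{short}
Fix $\beta\in C_c^\infty(\R^d)$. If $\xi_0\in\R^d$, $1\le\nu\ls\lambda$ and $|t|\ls1/\nu$, then
\[\Big|\sum_{\xi\in\Lambda^*}\beta\Big(\frac{\xi-\xi_0}\nu\Big)e^{it|\xi|^2}|\hat F(\xi)|^2\Big|\lsa\min\{\nu^m,|t|^{-\frac m2}\}\|F\|_2^2.\]
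The same bound holds with the sum replaced by an integral over $\R^d$.
\end{lemma}

\begin{proof}
Use \eqref{poisson} with $p(\xi)=\beta(\frac{\xi-\xi_0}\nu)e^{it|\xi|^2}$. Integration by parts gives
\[|\check p(z)|\ls\nu^d(1+\nu|z+2t\xi_0|)^{-N}\]
if $|t|\le\nu^{-2}$, and also if $|z+2t\xi_0|\ge C\nu|t|$. Since $\nu|t|\ls1$, all but $O(1)$ of the vectors $\ell$ contribute $O(\|F\|_2^2)$ in total. It therefore suffices to bound a single term.

If $|t|\le\nu^{-2}$, Schur's test gives the bound $\nu^{d-k}=\nu^m$. Otherwise, we write $\check p$ as the convolution of $c|t|^{-d/2}e^{-i|z|^2/4t}$ with a function of bounded $L^1$ norm. For any $a\in\R^d$, the kernel $e^{-i|x-\tilde x+a|^2/4t}$ equals $e^{ix\cdot\tilde x/2t}$ times unimodular functions of $x$ and of $\tilde x$. So Lemma \ref{osc} with $\Psi(X,Y)=X\cdot Y$ gives the bound $|t|^{-\frac d2}|t|^{\frac k2-\eps}\lsa|t|^{-\frac m2}$.
\end{proof}

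Fix $\rho\in C_c^\infty((-1,1))$ such that $\chi(s)=\int\rho(t)e^{its}dt$ is nonnegative, and is at least $1$ on $[-3,3]$. For $H>0$ we have
\begin{equation}\label{window}
\chi\Big(\frac{|\xi|^2-\lambda^2}H\Big)=H\int\rho(Ht)e^{it(|\xi|^2-\lambda^2)}dt.
\end{equation}

\begin{corollary}\label{shell}
Let $1\le\nu\ls\lambda$, $H\ge\nu$ and $\mathcal S=\{\xi:|\xi-\xi_0|\le\nu,\ ||\xi|^2-\lambda^2|\le3H\}$. Put $D=H\nu^{m-2}$ if $m\ge2$, and $D=H^{\frac12}$ if $m=1$. Then
\[\sum_{\xi\in\mathcal S\cap\Lambda^*}|\hat F(\xi)|^2+\int_{\mathcal S}|\hat F(\xi)|^2d\xi\lsa D\|F\|_2^2.\]
Consequently $\int_\Gamma|u|^2d\sigma\lsa D\|u\|^2$ whenever the frequencies of $u$ lie in $\mathcal S\cap\Lambda^*$.
\end{corollary}

\begin{proof}
Majorize the indicator of $\mathcal S$ by \eqref{window} times a nonnegative bump function, and apply Lemma \ref{short}. We obtain the bound $H\int_0^{1/H}\min\{\nu^m,t^{-m/2}\}dt\lsa D$. The last assertion follows by duality.
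\end{proof}

\section{Reduction to Lipschitz graphs}
Let $u\in V_{\lambda,\delta}$, and fix a constant $B$ that is large in terms of $\kappa$ and $d$.

\subsection{Polynomial approximation}
Cover the submanifold by $O(\lambda^{k\eps})$ pieces of diameter $\lambda^{-\eps}$. Write each piece as a graph over the tangent plane at one of its points, and replace the defining function by its Taylor polynomial $\phi$ of degree $\lceil(d+1)/\eps\rceil$. This moves each point by $O(\lambda^{-d-1})$. Since $\|\nabla u\|_\infty\ls\lambda^{1+d/2}\|u\|$, the values of $u$ change by $O(\|u\|)$, which is harmless.

The polynomials $\phi$ have bounded coefficients and vanish to second order at $0$. Hence there is a constant $\rho_0>0$ such that
\[\Sigma=\{(x',\phi(x')):|x'|\le2\rho_0\}\]
is a $\kappa$-Lipschitz graph of diameter at most $\frac1{10}$. From now on $\Sigma$ denotes this polynomial graph. It suffices to estimate $u$ on the part $\Sigma_0$ where $|x'|\le\rho_0$, uniformly in $\phi$. All constants below are unaffected by rotations and translations.

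\subsection{Decomposition by the angle of incidence}
For $x\in\Sigma$, let $P_x$ be the orthogonal projection onto $T_x\Sigma$, and let $d_x(\xi)=|\xi-P_x\xi|$. Let $\nu_0\approx\lambda^{\frac12+\eps}$ be a power of $2$. For a dyadic cube $Q\subset\R^d$, let $u_Q$ be the part of $u$ with frequencies in $Q$. We only consider cubes with $u_Q\ne0$, and we choose a frequency $\xi_Q$ of each such $u_Q$. If $Q$ has side $\nu>\nu_0$, put
\begin{equation}\label{SigmaQ}
\omega=\frac{\xi_Q}{|\xi_Q|},\qquad\theta=\frac\nu\lambda,\qquad\Sigma_Q=\{x\in\Sigma:\tfrac13B\theta\le d_x(\omega)\le5B\theta\}.
\end{equation}
This set is empty unless $\theta\le3/B$. If $Q$ has side $\nu_0$, put $\Sigma_Q=\Sigma$.

\begin{lemma}\label{whitney}
With $Q$ ranging over the dyadic cubes of side at least $\nu_0$,
\[\int_{\Sigma_0}|u|^2d\sigma\lsa\sum_Q\int_{\Sigma_Q}|u_Q|^2d\sigma+\|u\|^2.\]
\end{lemma}

\begin{proof}
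Cover $\{|x'|\le\rho_0\}$ by a grid of cubes $q$ of side $\lambda^{-1/2}$. Fix $q$, and let $x_q\in\Sigma$ lie over its center. Call a dyadic cube $Q$ of side $\nu\ge\nu_0$ good if $d_{x_q}\ge B\nu$ on $Q$. The maximal good cubes, together with the remaining cubes of side $\nu_0$, partition the frequencies of $u$.

Let $Q$ be a cube of side $\nu$ in this partition. Its parent is not good, so $d_{x_q}\le3B\nu$ on $Q$. If $x$ lies over $2q$, then $\|P_x-P_{x_q}\|\ls\lambda^{-1/2}$, and so $|d_x(\xi_Q)-d_{x_q}(\xi_Q)|\le\nu$. Thus the part of $\Sigma$ over $2q$ is contained in $\Sigma_Q$.

By Cauchy-Schwarz, at the cost of a logarithm, we may treat each side length $\nu$ separately. Let $\psi_q\ge1_q$ be a smooth bump function adapted to $2q$. If $\xi,\tilde\xi$ are frequencies of $u$ with $|P_{x_q}(\xi-\tilde\xi)|\ge\nu_0$, then
\[\int\psi_q(x')e^{i(\xi-\tilde\xi)\cdot(x',\phi(x'))}dx'\]
is negligible. Indeed, after $q$ is rescaled to a unit cube, the gradient of the phase has size $\gs\lambda^\eps$ and its higher derivatives are bounded.

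Since $d_{x_q}\le3B\nu$ on all the cubes of side $\nu$ in the partition, each projection $P_{x_q}Q$ is within $\nu$ of only $O(1)$ others. Expanding the square, we obtain
\[\int\psi_q\Big|\sum_Qu_Q\Big|^2dx'\ls\sum_Q\int\psi_q|u_Q|^2dx'\]
up to a negligible error, where the sums are over these cubes. Now sum over $q$.
\end{proof}

For each side length we have $\sum_Q\|u_Q\|^2=\|u\|^2$, and only $O(\log\lambda)$ side lengths occur. So it suffices to prove \eqref{cluster} and \eqref{hyp} for a single $u_Q$ on $\Sigma_Q$.

\subsection{Contraction along the frequency}
Fix $Q$ of side $\nu>\nu_0$, with $\theta\le3/B$. Write $x=(x_1,x^\perp)$, where $x_1=x\cdot\omega$ and $x^\perp\in\omega^\perp$, and put
\[Lx=(\theta x_1,x^\perp).\]
We use the following theorem of Kurdyka and Parusi\'nski \cite[Section 1]{KP}, which is the version with parameters of a theorem of Kurdyka \cite{Ku}.

\medskip
\emph{There is a constant $M=M(d)$ with the following property. For every semialgebraic set $Z\subset\R^d\times\R^n$ there is an integer $N_Z$ such that each fiber $Z_t\subset\R^d$, $t\in\R^n$, is a union of at most $N_Z$ semialgebraic sets, in each of which any two points $p,\tilde p$ can be joined by a piecewise smooth arc of length at most $M|p-\tilde p|$.}

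\begin{lemma}\label{sheets}
The set $\Sigma_Q$ is a union of $O(1)$ sets $\Gamma$ with the following property. There are a $k$-plane $\Pi\subset\omega^\perp$, a set $E\subset\Pi$ and a $\kappa$-Lipschitz map $f:\Pi\to\Pi^\perp$ such that
\[L\Gamma=\{y+f(y):y\in E\},\qquad d\sigma\ls\theta^{-1}dy\ \text{ on }\Gamma.\]
If $m=1$, then moreover $E$ lies within $O(\theta)$ of a $\kappa$-Lipschitz graph over a hyperplane of $\omega^\perp$.
\end{lemma}

\begin{proof}
If $x\in\Sigma_Q$ and $v\in T_x\Sigma$, then $|v^\perp|\ge d_x(\omega)|v|\ge\frac13B\theta|v|$. Hence $|\theta v_1|\le3B^{-1}|v^\perp|$. So the tangent plane $L(T_x\Sigma)$ of $L\Sigma$ makes an angle $O_d(B^{-1})$ with $\omega^\perp$.

Partition the Grassmannian of $k$-planes in $\R^d$ into finitely many semialgebraic sets of diameter at most $B^{-2}$. Split $L\Sigma_Q$ according to the set that contains $L(T_x\Sigma)$. The resulting pieces belong to finitely many semialgebraic families, with parameters $\omega$, $\theta$ and the coefficients of $\phi$. Decompose them by the theorem above, and let $L\Gamma$ be one of the $O(1)$ sets obtained.

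All the tangent planes along $L\Gamma$ are within $O_d(B^{-1})$ of one $k$-plane $\Pi\subset\omega^\perp$. Integrating along an arc that joins $p,\tilde p\in L\Gamma$, we see that the component of $p-\tilde p$ orthogonal to $\Pi$ is $O_d(B^{-1})|p-\tilde p|$. For large $B$, this shows that $L\Gamma$ is a $\kappa$-Lipschitz graph over a set $E\subset\Pi$. We extend its defining map to $\Pi$ by Kirszbraun's theorem. The bound on $d\sigma$ holds because $L^{-1}$ expands $k$-dimensional measure by at most $\theta^{-1}$.

Now let $m=1$. Then $\Pi=\omega^\perp$, and we regard $f$ as the scalar function $\theta x_1$. The last assertion is trivial if $\theta\ge1/(10B)$, so assume the contrary. If $\mathbf n$ is a unit normal to $\Sigma$ at $x\in\Gamma$, then $L(T_x\Sigma)$ is the graph of $y\mapsto v_x\cdot y$, where $v_x=-\theta\mathbf n^\perp/\mathbf n_1$. Since $|\mathbf n_1|=d_x(\omega)\le5B\theta\le\frac12$, we have $|v_x|\ge1/(10B)$. On $\Gamma$, the vectors $v_x$ are within $O_d(B^{-2})$ of one of them, say $v$. Integrating along an arc again gives
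\[|f(y)-f(\tilde y)-v\cdot(y-\tilde y)|\le C_dB^{-2}|y-\tilde y|,\qquad y,\tilde y\in E.\]
Also $|f(y)-f(\tilde y)|\le\theta$, because $\Sigma$ has diameter at most $1$. Let $e=v/|v|$, and let $P$ be the projection of $\omega^\perp$ along $e$. For large $B$ we obtain
\[|e\cdot(y-\tilde y)|\le20B\theta+\kappa|P(y-\tilde y)|.\]
The function $\gamma(p)=\inf_{y\in E}(e\cdot y+\kappa|p-Py|)$ is therefore $\kappa$-Lipschitz, and it satisfies $|e\cdot y-\gamma(Py)|\le20B\theta$ on $E$.
\end{proof}

\section{Proof of higher codimensional cases}
Let $m\ge2$. Theorem \ref{thm1} follows from \eqref{cluster} with $\delta=\lambda^{-\frac{m-1}{m+1}}$, so we only need to prove Theorem \ref{thm2}.

\medskip
\noindent\textbf{Proof of \eqref{cluster}.}
By splitting the window and using Cauchy-Schwarz, we may assume that $\delta=\lambda^{-\frac{m-1}{m+1}}$. Put
\[H=\lambda\delta=\lambda^{\frac2{m+1}}.\]
The frequencies of $u$ satisfy $||\xi|^2-\lambda^2|\le3H$, and we must show that
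\begin{equation}\label{goal}
\int_{\Sigma_Q}|u_Q|^2d\sigma\lsa H\lambda^{m-2}\|u_Q\|^2.
\end{equation}
If $Q$ has side $\nu_0$, Corollary \ref{shell} gives the bound $\nu_0^{m-2}\max\{\nu_0,H\}$. This proves \eqref{goal}, since $\nu_0\lsa H$ when $m=2$, and $\nu_0^{m-1}\lsa\lambda^{m-2}$ when $m\ge3$.

Now let $Q$ have side $\nu>\nu_0$, and let $\Gamma$ be one of the sets in Lemma \ref{sheets}. Let $\beta$ be a real bump function adapted to the ball $|\xi-\xi_Q|\le2\sqrt d\,\nu$ and equal to $1$ on $Q$. By duality, it suffices to prove that
\begin{equation}\label{dual}
\sum_{\xi\in\Lambda^*}\beta(\xi)^2\chi\Big(\frac{|\xi|^2-\lambda^2}H\Big)|\hat F(\xi)|^2\lsa H\nu^{m-2}
\end{equation}
for all $F\in L^2(\Gamma)$ with $\|F\|_2=1$.

Insert \eqref{window}, and decompose the integral in $t$ by a smooth dyadic partition of unity. Since $\Gamma\subset\Sigma$, Lemma \ref{short} shows that the part with $|t|\le2B/\nu$ contributes $\lsa H\nu^{m-2}$. The rest is a sum of $O(\log\lambda)$ terms
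\[I_r=\sum_{\xi\in\Lambda^*}\beta^2w_r|\hat F|^2,\qquad w_r(\xi)=\frac Hr\int\rho_r(s)e^{is(|\xi|^2-\lambda^2)/r}ds,\qquad\frac H2\le r\le\frac\nu B.\]
Here the functions $\rho_r$ are supported in $\frac12\le|s|\le2$ and are uniformly smooth. We will prove that
\begin{equation}\label{Ir}
|I_r|\lsa H\nu^{m-2}\cdot\lambda r^{-\frac{m+1}2}.
\end{equation}
This implies \eqref{dual}, because $H^{\frac{m+1}2}=\lambda$. Put $R=\lambda/r$, so that $\theta R=\nu/r\ge B$.

\medskip
\noindent(1) \emph{Orthogonality.}
Using a partition of unity, write $\beta^2=\sum_\alpha\beta_\alpha^2$. Here $\beta_\alpha$ is a real bump function adapted to a box with center $\xi_\alpha$, of length $\approx\theta r$ in the direction $\omega$ and $\approx r$ in the other directions. In other words, the functions $\zeta\mapsto\beta_\alpha(\xi_\alpha+rL\zeta)$ are uniformly smooth and supported in $|\zeta|\le C_d$.

The function $w_r$ is negligible where $||\xi|^2-\lambda^2|\ge\nu r$. So we may discard the boxes that are contained in this region. On each box we have $|\xi_1|\ls\lambda$ and $|\xi^\perp|\ls\nu$, so $|\xi|^2$ varies by $O(\lambda\theta r+\nu r)=O(\nu r)$. The remaining boxes therefore lie in the region $||\xi|^2-\lambda^2|\ls\nu r$. Let $F_\alpha$ be the Schwartz function on $\R^d$ whose Fourier transform is $\beta_\alpha\hat F$. By Plancherel's theorem and Corollary \ref{shell},
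\begin{equation}\label{orth}
\sum_\alpha\|F_\alpha\|_{L^2(\R^d)}^2\lsa r\nu^{m-1}.
\end{equation}
By \eqref{poisson}, up to a negligible error,
\[I_r=|\T|\sum_\alpha\sum_{\ell\in\Lambda}J_{\alpha,\ell},\qquad J_{\alpha,\ell}=\iint_{\R^d\times\R^d}\check w_r(x-\tilde x+\ell)F_\alpha(\tilde x)\overline{F_\alpha(x)}\,d\tilde x\,dx.\]

\medskip
\noindent(2) \emph{The relevant lattice vectors.}
The quantity $J_{\alpha,\ell}$ is also the $\ell$-th term of \eqref{poisson} with $p=\beta_\alpha^2w_r$. In the integral that defines $\check p(z)$, substitute $\xi=\xi_\alpha+rL\zeta$. The part of the phase that depends on $\zeta$ is
\[r\big(L(z+2s\xi_\alpha/r)\cdot\zeta+s|L\zeta|^2\big).\]
Recall that $r\gs H$ is a positive power of $\lambda$ and that $\Gamma$ has diameter at most $1$. So integration by parts shows that the total contribution of the vectors $\ell$ outside
\[\Lambda_\alpha=\{\ell\in\Lambda:|L(\ell+2s\xi_\alpha/r)|\le C_d\text{ for some }\tfrac12\le|s|\le2\}\]
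is negligible. We have $\xi_\alpha=\lambda\omega+O_d(\nu)$, $\theta\le3/B$ and $\theta R\ge B$. Hence
\begin{equation}\label{ell}
R/2\le|\ell_1|\le5R,\qquad|\ell^\perp|\le C_d\theta R\qquad\text{for }\ell\in\Lambda_\alpha.
\end{equation}
Since $\xi_\alpha$ makes an angle $O(\theta)$ with $\omega$, every $\ell\in\Lambda_\alpha$ is within $O(1)$ of the line $\R\xi_\alpha$. Therefore
\begin{equation}\label{count}
\#\Lambda_\alpha\ls R.
\end{equation}

\medskip
\noindent(3) \emph{The estimate for one lattice vector.}
We claim that, up to a negligible error,
\begin{equation}\label{one}
|J_{\alpha,\ell}|\lsa\frac H\nu r^{-\frac{m+1}2}\|F_\alpha\|_2^2,\qquad\ell\in\Lambda_\alpha.
\end{equation}
We have $|\check\beta_\alpha(z)|\ls\theta r^d(1+r|Lz|)^{-N}$. So $F_\alpha$ has negligible $L^2$ norm outside
\[\mathcal N=\{x:\dist(Lx,L\Gamma)\le r^{\eps-1}\}.\]
Since $w_r$ is bounded, we may restrict both integrations in $J_{\alpha,\ell}$ to $\mathcal N$. Then $z=x-\tilde x+\ell$ satisfies $R/4\le|z|\le8R$.

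By the formula for the Schr\"odinger kernel,
\[\check w_r(z)=Hr^{\frac d2-1}\int\tilde\rho_r(s)\exp\Big(-i\lambda R\Big(s+\frac{|z|^2}{4sR^2}\Big)\Big)ds,\]
where $\tilde\rho_r$ has the same properties as $\rho_r$. The critical points $s=\pm|z|/2R$ are nondegenerate, and $(\lambda R)^{-1/2}=r^{1/2}/\lambda$. So stationary phase gives
\begin{equation}\label{kernel}
\check w_r(z)=\frac H\lambda r^{\frac{d-1}2}\sum_\pm e^{\pm i\lambda|z|}a_\pm(z/R),\qquad R/4\le|z|\le8R,
\end{equation}
where the functions $a_\pm$ are uniformly smooth and have bounded support. By Fourier inversion, $a_\pm(z/R)$ is an average of products of unimodular functions of $x$ and of $\tilde x$. We may therefore ignore it.

Put $X=Lx$ and $Y=L\tilde x$. Then $\lambda|z|=-r'\Psi(X,Y)$, where
\[r'=\frac\lambda{|\ell_1|}\approx r,\qquad\Psi(X,Y)=-|\ell_1|(z\cdot z)^{\frac12},\qquad z=L^{-1}(X-Y)+\ell.\]
For complex $X-Y$ of size $O_d(1)$, \eqref{ell} gives $z_1=\ell_1(1+O_d(B^{-1}))$ and $|z^\perp|\le C_d\theta R$. So $\Psi$ is holomorphic there, and
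\[\partial_X\partial_Y\Psi=\frac{|\ell_1|}{(z\cdot z)^{1/2}}\,L^{-1}\Big(I-\frac{zz^T}{z\cdot z}\Big)L^{-1}.\]
The $(1,1)$ entry of the matrix in parentheses is $O_d(\theta^2)$, and the other entries of its first row and column are $O_d(\theta)$. Its $\omega^\perp$ block is $I+O_d(\theta^2)$. Hence $\partial_X\partial_Y\Psi=O_d(1)$, and the $\omega^\perp$ block of $\partial_X\partial_Y\Psi$ is $I+O_d(B^{-1})$. Since $\Pi\subset\omega^\perp$, the hypotheses of Lemma \ref{osc} hold for graphs over $\Pi$.

By Lemma \ref{sheets}, the set $L\mathcal N$ is contained in the union of the graphs of $f+a$ over a unit cube of $\Pi$, where $a\in\Pi^\perp\cong\R^m$ and $|a|\le2r^{\eps-1}$. Apply Lemma \ref{osc} to each pair of these graphs, and then Cauchy-Schwarz in $a$. This shows that the kernel $e^{\pm ir'\Psi}$ defines an operator on $L^2(L\mathcal N,dX)$ of norm $\lsa r^{-\frac k2-m}$. Since $dx=\theta^{-1}dX$, we obtain from \eqref{kernel}
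\[|J_{\alpha,\ell}|\lsa\theta^{-1}\frac H\lambda r^{\frac{d-1}2}r^{-\frac k2-m}\|F_\alpha\|_2^2=\frac H\nu r^{-\frac{m+1}2}\|F_\alpha\|_2^2.\]
This proves \eqref{one}.

\medskip
Combining \eqref{orth}, \eqref{count} and \eqref{one}, we get
\[|I_r|\lsa R\cdot\frac H\nu r^{-\frac{m+1}2}\cdot r\nu^{m-1}=H\nu^{m-2}\cdot\lambda r^{-\frac{m+1}2}.\]
This is \eqref{Ir}. Since $\eps$ is arbitrary, \eqref{cluster} follows. \qed

\medskip
\noindent\textbf{Proof of \eqref{clustersharp}.}
Here $\Sigma$ is the original submanifold. Let $\mathcal E=\{\xi\in\Lambda^*:||\xi|-\lambda|\le\delta\}$. By the estimate of Landau and Hlawka \cite{Hl},
\[\#\{\xi\in\Lambda^*:|\xi|\le\lambda\}=c\lambda^d+O\big(\lambda^{d-1-\frac{d-1}{d+1}}\big).\]
Since $\frac{m-1}{m+1}<\frac{d-1}{d+1}$, it follows that $\#\mathcal E\approx\lambda^{d-1}\delta$. Fix $x_0\in\Sigma$ and let $u(x)=\sum_{\xi\in\mathcal E}e^{i\xi\cdot(x-x_0)}$. Then $\|u\|^2=\#\mathcal E$, and $|u(x)|\gs\#\mathcal E$ when $|x-x_0|\le\frac1{2\lambda}$. Hence
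\[\int_\Sigma|u|^2d\sigma\gs\lambda^{-k}\,\#\mathcal E\,\|u\|^2\approx\lambda^{m-1}\delta\|u\|^2.\qed\]

\section{Proof of the hypersurface case}
We prove Theorem \ref{thm3}. Let $m=1$, $\delta\ge\lambda^{-1/2}$ and $H=\lambda\delta$.

\medskip
\noindent\textbf{Proof of \eqref{hyp}.}
We must show that $\int_{\Sigma_Q}|u_Q|^2d\sigma\lsa H^{\frac12}\|u_Q\|^2$. If $Q$ has side $\nu_0$, this follows from Corollary \ref{shell}, since $\nu_0\lsa H$.

Let $Q$ have side $\nu>\nu_0$, and let $\Gamma$, $E$ and $f$ be as in Lemma \ref{sheets}. Thus $\Gamma=\{(\theta^{-1}f(y),y):y\in E\}$. Note that
\begin{equation}\label{sizes}
\theta^{-1}\le\lambda^{\frac12}\le H,\qquad\nu\theta\gs\lambda^{2\eps}.
\end{equation}
Let $E'$ be the $C_d\theta$-neighborhood of $E$ in $\omega^\perp$, and let $\mathcal C=[0,1]\times E'$. We first propagate from $\Gamma$ to this thin cylinder, and then estimate the mass in the cylinder.

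\medskip
\noindent(1) \emph{Propagation.}
Put $h(\xi^\perp)=(\lambda^2-|\xi^\perp|^2)^{1/2}$. The frequencies of $u_Q$ satisfy $|\xi^\perp|\le\sqrt d\,\nu$ and $\xi_1=h(\xi^\perp)+\tau_\xi$, where $|\tau_\xi|\le3$. Let
\[u_j(x)=\sum_{\xi\in Q}\tau_\xi^jc_\xi e^{i\xi\cdot x},\qquad\text{so that }u_j\in V_{\lambda,\delta}\text{ and }\|u_j\|\le3^j\|u_Q\|.\]
Let $\beta\in C_c^\infty(\omega^\perp)$ equal $1$ for $|\zeta|\le\sqrt d$ and vanish for $|\zeta|\ge2\sqrt d$. Let $U(t)$ be the Fourier multiplier $\beta(\xi^\perp/\nu)e^{ith(\xi^\perp)}$ on $\omega^\perp$. For each $s\in[0,1]$, expanding $e^{i(x_1-s)\tau_\xi}$ in a power series gives
\begin{equation}\label{series}
u_Q(x_1,y)=\sum_{j\ge0}\frac{(i(x_1-s))^j}{j!}\,[U(x_1-s)u_j(s,\cdot)](y).
\end{equation}
On $\Gamma$ we have $|x_1-s|\le2$. Write
\[h(\nu\zeta)=\lambda+\nu\theta h_\theta(\zeta),\qquad h_\theta(\zeta)=\theta^{-2}\big((1-\theta^2\zeta\cdot\zeta)^{\frac12}-1\big).\]
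The function $h_\theta$ is holomorphic, with derivatives bounded uniformly in $\theta$, for complex $\zeta$ of size $O_d(1)$.

For $|t|\le2$, integration by parts shows that the kernel of $U(t)$ is $O(\nu^k(\nu|y|)^{-N})$ when $|y|\ge C_d\theta$. By \eqref{sizes}, we may therefore replace $u_j(s,\cdot)$ in \eqref{series} by $g=1_{E'}u_j(s,\cdot)$, with a negligible error on $\Gamma$. At the point $(x_1,y)\in\Gamma$ we have
\[\big|[U(x_1-s)g](y)\big|=c\,\nu^k\Big|\int e^{i\nu(y\cdot\zeta+f(y)h_\theta(\zeta))}\beta(\zeta)e^{-ish(\nu\zeta)}\hat g(\nu\zeta)\,d\zeta\Big|.\]
The phase $\Psi((y,X_1),\zeta)=y\cdot\zeta+X_1h_\theta(\zeta)$ satisfies the hypotheses of Lemma \ref{osc}. By the adjoint of \eqref{oscest} and Plancherel's theorem, the last expression has $L^2(E,dy)$ norm $\lsa\|g\|_2$. Now use $d\sigma\ls\theta^{-1}dy$, and average over $s\in[0,1]$. Up to a negligible error, we obtain
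\begin{equation}\label{prop}
\|u_Q\|_{L^2(\Gamma)}\lsa\theta^{-\frac12}\sum_{j\ge0}\frac{2^j}{j!}\|u_j\|_{L^2(\mathcal C)}.
\end{equation}

\medskip
\noindent(2) \emph{The mass in the cylinder.}
We claim that
\begin{equation}\label{cyl}
\int_{\mathcal C}|v|^2dx\lsa\theta H^{\frac12}\|v\|^2,\qquad v\in V_{\lambda,\delta}.
\end{equation}
Let $\mathcal C'$ be the $\theta$-neighborhood of $\mathcal C$. By the last assertion of Lemma \ref{sheets}, $\mathcal C'$ lies within $O(\theta)$ of a bounded $\kappa$-Lipschitz hypersurface in $\R^d$. It is therefore covered by vertical translates of such a hypersurface, with the translation parameter in an interval of length $O(\theta)$.

Write $v=\sum_{Q'}v_{Q'}$, where $Q'$ runs over a grid of frequency cubes of side $H$. Applying Corollary \ref{shell} to each translate, we find that
\[\int_{\mathcal C'+a}|v_{Q'}|^2dx\lsa\theta H^{\frac12}\|v_{Q'}\|^2\qquad\text{uniformly in }a\in\R^d.\]
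Let $\varphi\ge0$ be a Schwartz function with $\varphi\ge1$ on the unit ball and with Fourier transform supported in the unit ball. Put $W=1_{\mathcal C'}*\theta^{-d}\varphi(\cdot/\theta)$. Then $W\gs1$ on $\mathcal C$, and $\hat W$ is supported in $|\xi|\le\theta^{-1}\le H$. So $\int Wv_{Q'}\overline{v_{Q''}}\,dx=0$ unless the two cubes are equal or adjacent. Hence
\[\int_{\mathcal C}|v|^2dx\ls\sum_{Q'}\int W|v_{Q'}|^2dx\ls\sum_{Q'}\sup_a\int_{\mathcal C'+a}|v_{Q'}|^2dx\lsa\theta H^{\frac12}\|v\|^2.\]
This proves \eqref{cyl}.

\medskip
Inserting \eqref{cyl} into \eqref{prop} gives $\|u_Q\|_{L^2(\Gamma)}\lsa H^{\frac14}\|u_Q\|$. This proves \eqref{hyp}, and the eigenfunction bound is the case $\delta=\lambda^{-1/2}$. \qed

\medskip
\noindent\textbf{Sharpness of \eqref{hyp}.}
On $\T^d$, let $\lambda$ be an integer and let
\[u(x)=\sum_{|j|\le\sqrt{\lambda\delta}}e^{i(\lambda x_1+jx_d)}.\]
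Then $u\in V_{\lambda,\delta}$ and $\|u\|^2\approx\sqrt{\lambda\delta}$, while $|u|\approx\sqrt{\lambda\delta}$ on $\Sigma=\{x_d=0\}$. So $\|u\|_{L^2(\Sigma)}\approx(\lambda\delta)^{\frac14}\|u\|$. This completes the proof of Theorem \ref{thm3}. \qed

\end{document}
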